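\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}
\title{Normalized solutions of nonlinear Schr\"odinger systems\\
for arbitrary masses and couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of the system
\[
-\De u_i+\la_iu_i=\mu_iu_i^{p_i-1}+\be r_iu_i^{r_i-1}u_j^{r_j}\quad\text{in }\R^N,
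\qquad \int_{\R^N}u_i^2=a_i,\qquad \{i,j\}=\{1,2\},
\]
with unknown $\la_1,\la_2$, where $N\ge2$, $r_1,r_2>1$, and $p_1,p_2,r_1+r_2$ are Sobolev subcritical. For $p_1<2+\frac4N<p_2$ we prove that a positive radial solution exists for all $a_i,\mu_i,\be>0$ if $N\le4$ and $r_2>2$. This removes the restriction on the masses, and the lower bound on $r_1+r_2$, from a theorem of Bartsch and Jeanjean. If $N\ge5$ or $r_2\le2$, there is no such solution for large $\be$. More generally, for $p_1,p_2\ne2+\frac4N$ we determine all dimensions and exponents for which a positive radial solution exists for every choice of the data.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the elliptic system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\De u_1+\la_1u_1&=\mu_1u_1^{p_1-1}+\be r_1u_1^{r_1-1}u_2^{r_2},\\
-\De u_2+\la_2u_2&=\mu_2u_2^{p_2-1}+\be r_2u_1^{r_1}u_2^{r_2-1},\\
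0<u_1,u_2&\in H^1(\R^N),
\end{aligned}
\right.
\end{equation}
under the constraints
\begin{equation}\label{mass}
\int_{\R^N}u_1^2=a_1,\qquad \int_{\R^N}u_2^2=a_2 .
\end{equation}
The positive numbers $a_1,a_2,\mu_1,\mu_2,\be$ are the \emph{data}, and $\la_1,\la_2\in\R$ are part of the unknown. Solutions give standing waves of two coupled Schr\"odinger equations, as used for binary mixtures of quantum gases. There the masses \eqref{mass} are the conserved particle numbers. The solutions are critical points, under \eqref{mass}, of
\[
J(u)=\int_{\R^N}\Big(\frac12|\nabla u|^2-F(u)\Big),\qquad
F(u)=\frac{\mu_1}{p_1}|u_1|^{p_1}+\frac{\mu_2}{p_2}|u_2|^{p_2}+\be|u_1|^{r_1}|u_2|^{r_2}.
\]
We write $r=r_1+r_2$, $\bar p=2+\frac4N$ and $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ for $N=2$.

The scalar equation $-\De u+\la u=\mu u^{p-1}$ with $p\in(2,2^*)\setminus\{\bar p\}$ has exactly one positive radial solution of any given mass, whatever $\mu>0$ is. It minimizes the energy if $p<\bar p$ and is of mountain pass type if $p>\bar p$; see \cite{Je,Kw}. One would like to know for which exponents the system is also solvable without any condition on the data.

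Two such ranges are known. For $p_1,p_2,r<\bar p$, Gou and Jeanjean \cite{GJ1} obtained a global minimizer in every dimension, completing \cite[Theorem 2.1]{BJ}. For $p_1,p_2,r>\bar p$ and $N\le4$, solutions for small and for large $\be$ go back to \cite{BJS} and \cite[Theorem 2.4]{BJ}. Jeanjean, Zhang and Zhong \cite{JZZ} reached all data when in addition $r_1,r_2<2$. On the negative side, Bartsch, Zhong and Zou \cite{BZZ} showed that the cubic system in $\R^3$, which they solve for a large range of $\be$, has no solution for certain data.

When the exponents lie on different sides of $\bar p$, all existence results that we know restrict the data. Gou and Jeanjean \cite{GJ2} treat $p_1,p_2<\bar p<r$ and $r<\bar p<p_1,p_2$ for small $\be$; see \cite{GHSZ} for $r=2^*$. Li and Zou \cite{LZ} find ground states under conditions on the masses and on $\be$. The work closest to ours is the main theorem of Bartsch and Jeanjean \cite[Theorem 2.2]{BJ}. It gives a positive radial solution if
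\begin{equation}\label{BJ1}
2\le N\le4,\qquad 2<p_1<\bar p<p_2<2^*,\qquad \bar p<r<2^*,\qquad r_2>2,
\end{equation}
provided that
\begin{equation}\label{BJ2}
m_{p_1}^{\mu_1}(a_1)+m_{p_2}^{\mu_2}(a_2)<0 .
\end{equation}
Here $m_p^\mu(a)$ is the energy of the scalar solution with mass $a$. For fixed $a_2$, condition \eqref{BJ2} requires $a_1$ to be large. Note that the multipliers in \cite{BJ} have the opposite sign to ours.

Our aim is to remove \eqref{BJ2}, to decide which of the conditions \eqref{BJ1} are needed, and then to answer the above question for all exponents with $p_1,p_2\ne\bar p$.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:pre} collects properties of single solutions and sets up a fixed point index. Section~\ref{sec:seq} describes how sequences of solutions can lose compactness. The theorems are proved in Sections~\ref{sec:main} and~\ref{sec:all}.

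\section{Statement of results}\label{sec:results}

We always assume
\[
N\ge2,\qquad p_1,p_2\in(2,2^*)\setminus\{\bar p\},\qquad 2<r<2^*.
\]
Unless stated otherwise we also assume $r_1,r_2>1$, so that $J$ is of class $C^1$. A solution is called \emph{decreasing} if both components are radial and nonincreasing in $|x|$.

\begin{thm}\label{th:main}
Suppose $p_1<\bar p<p_2$, and let $a_1,a_2,\mu_1,\mu_2>0$ be arbitrary.
\begin{itemize}
\item[a)] If $N\le4$ and $r_2>2$, then for every $\be>0$ the problem \eqref{sys}, \eqref{mass} has a decreasing solution with $\la_1,\la_2>0$. This remains true for $0<r_1\le1$ provided $r>\bar p$.
\item[b)] If $N\ge5$ or $r_2\le2$, then \eqref{sys}, \eqref{mass} has a decreasing solution for all small $\be>0$, but no radial solution for large $\be$.
\end{itemize}
\end{thm}

Part a) contains \cite[Theorem 2.2]{BJ}. Condition \eqref{BJ2} has disappeared, and for $r_1>1$ so has the condition $r>\bar p$. Since \eqref{BJ2} does not involve $\be$, part b) shows that neither $N\le4$ nor $r_2>2$ can be dropped from that theorem, even if \eqref{BJ2} is kept.

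Our second result covers every position of the exponents relative to $\bar p$.

\begin{thm}\label{th:all}
Suppose $p_1\le p_2$. The problem \eqref{sys}, \eqref{mass} has a radial solution for all $a_1,a_2,\mu_1,\mu_2,\be>0$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $p_1,p_2,r<\bar p$;
\item[(ii)] $N\le4$, \ $p_1<\bar p<p_2$ \ and \ $r_2>2$;
\item[(iii)] $N\le4$, \ $p_1,p_2,r>\bar p$ \ and \ $(r_1-2)(r_2-2)>0$;
\item[(iv)] $N\le4$, \ $r<\bar p<p_1,p_2$ \ and \ $\max\{r_1,r_2\}>2$.
\end{itemize}
\end{thm}

Existence in case (i), and in case (iii) with $r_1,r_2<2$, is quoted from \cite{GJ1} and \cite{JZZ}. Everything else is proved here. Case (iii) with $r_1,r_2>2$ closes, for these exponents, the gap between small and large $\be$ in \cite[Theorem 2.4]{BJ}. Case (iv) gives a solution for all $\be$ in a range where \cite{GJ2} requires $\be$ to be small.

We work with exact solutions instead of Palais--Smale sequences. The main point is Lemma~\ref{lem:alt}. It rescales an arbitrary sequence of decreasing solutions, preserving the masses, so that the larger multiplier equals $1$. After this scaling the nonlinear terms can neither concentrate nor escape to infinity, however large their coefficients are. For $N\le4$, the rescaled sequence can then lose compactness only if one component spreads out while the other converges to a scalar solution. Lemma~\ref{lem:van} shows that this is possible only for certain exponents. Nonexistence follows directly from these two lemmas, and existence follows by continuation from $\be=0$.

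The fixed point index in cones was applied to normalized solutions of the cubic system in \cite{BZZ}. For other degree arguments with mass constraints see \cite{CS,GGYY}. The restriction $N\le4$ enters the existence proofs through the Liouville argument of \cite{Ik,BJ}.

\begin{remark}
By Lemmas~\ref{lem:basic} and~\ref{lem:sym}, every solution is radial up to translation if $N\le4$, so in these dimensions the word ``radial'' can be omitted from both theorems. For $N\ge5$ our nonexistence results exclude all radial solutions and all solutions with $\la_1\la_2\ne0$. They do not cover nonradial solutions with a vanishing multiplier. The cases $N=1$ and $p_i=\bar p$ are not treated.
\end{remark}

\section{Preliminary results}\label{sec:pre}

We write $|\cdot|_q$ for the norm of $L^q(\R^N)$, $\rho=|x|$, and $'=d/d\rho$. Let $H=H^1_{rad}(\R^N)$, and let $K\subset H$ be the closed convex cone of nonnegative nonincreasing functions. The embedding $H\subset L^q$ is compact for $2<q<2^*$, and
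\begin{equation}\label{rad}
u(\rho)\le C|u|_2\,\rho^{-N/2}\qquad\text{for }u\in K .
\end{equation}
We set
\[
\de(p)=\frac N4(p-\bar p).
\]

For $\la,\mu>0$ and $2<p<2^*$, the equation $-\De U+\la U=\mu U^{p-1}$ has a unique positive solution in $H$. It satisfies $U'<0$ for $\rho>0$, and the linearization at $U$ has trivial kernel in $H$; see \cite{Kw,CGNT}. By scaling,
\begin{equation}\label{scalar}
|U|_2^2=c(N,p)\big(\mu\la^{\de(p)}\big)^{-2/(p-2)}.
\end{equation}
Hence for $\be=0$ the problem \eqref{sys}, \eqref{mass} has exactly one radial solution with positive multipliers. We denote it by $(U_1,U_2)$ and its multipliers by $\la_1^0,\la_2^0$.

Solutions of \eqref{sys} are of class $C^2$ and tend to $0$ at infinity. Indeed, $|u|$ is a weak subsolution of $-\De y=C(y+y^{q-1})$ with $q=\max\{p_1,p_2,r\}<2^*$. It is therefore bounded by Moser iteration, and elliptic regularity applies. For decreasing distributional solutions this argument works for all $r_1,r_2>0$. In that case the differential inequality holds classically off the origin, which has zero capacity, and the $u_i$ are bounded away from $0$ on balls.

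Given a solution $u$, we put
\[
V_i=\frac{\pa_iF(u)}{u_i},\qquad
G_1=NF-\frac{N-2}2\,u\cdot\nabla F,\qquad
G_2=\frac N2\,(u\cdot\nabla F-2F),
\]
where $F$ and $\nabla F$ are evaluated at $u$. Since $p_1,p_2,r\in(2,2^*)$, we have
\begin{equation}\label{G}
cF\le G_1,G_2\le CF,\qquad 0\le V_iu_i^2\le CF,
\end{equation}
with $c,C>0$ depending only on $N$ and the exponents. For radial $u$, with $\omega=|S^{N-1}|$, we also put
\[
\begin{aligned}
P(\rho)&=\omega\rho^N\Big(\frac12|u'|^2-\frac12\sum_i\la_iu_i^2+F\Big)+\frac{N-2}2\,\omega\rho^{N-1}u\cdot u',\\
Q(\rho)&=P(\rho)+\omega\rho^{N-1}u\cdot u'.
\end{aligned}
\]

\begin{lem}\label{lem:basic}
Let $u$ solve \eqref{sys} with $\mu_1,\mu_2,\be\ge0$. If $u$ is decreasing, any $r_1,r_2>0$ are allowed.
\begin{itemize}
\item[a)] For all $\phi\in H^1(\R^N)$,
\begin{equation}\label{form}
\int V_i\phi^2\le|\nabla\phi|_2^2+\la_i|\phi|_2^2,
\end{equation}
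with equality for $\phi=u_i$. Moreover $\la_i\ge0$, and $\la_i>0$ if $N\le4$.
\item[b)] If $u$ is decreasing, then for all $\rho>0$
\begin{gather}
\int_{B_\rho}G_1=\int_{B_\rho}\sum_i\la_iu_i^2+P(\rho),\qquad
\int_{|x|>\rho}G_2=\int_{|x|>\rho}|\nabla u|^2+Q(\rho),\label{loc}\\
\int G_1=\sum_i\la_i|u_i|_2^2,\qquad \int G_2=|\nabla u|_2^2,\label{poh}\\
0\le-u_i'\le\Big(\frac{N-1}\rho+\sqrt{\la_i}\Big)u_i,\label{ric}\\
\int_{|x|>\rho}|\nabla u_i|^2\le C(N)\,|u_i|_2^2\Big(\frac1{\rho^2}+\frac{\sqrt{\la_i}}\rho\Big).\label{tail}
\end{gather}
\end{itemize}
\end{lem}

\begin{proof}
a) For $\phi\in C_c^\infty$, test the $i$-th equation with $\phi^2/u_i$. Fatou's lemma extends the resulting inequality to $H^1$, and testing with $u_i$ gives the case of equality. Dilating $\phi$ shows that $\la_i\ge0$. If $\la_i=0$, then $u_i$ is positive and superharmonic, so $u_i\ge c|x|^{2-N}$ for $|x|\ge1$. For $N\le4$ this contradicts $u_i\in L^2$.

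b) The radial equations give
\[
P'=\omega\rho^{N-1}\Big(G_1-\sum_i\la_iu_i^2\Big),\qquad
Q'=\omega\rho^{N-1}\big(|u'|^2-G_2\big).
\]
Both $P$ and $Q$ vanish at $0$. They tend to $0$ along a sequence $\rho\to\infty$, because $|u'|^2+|u|^2+F$ is integrable. This proves \eqref{loc} and \eqref{poh}.

The function $y=-u_i'/u_i\ge0$ satisfies
\[
y'=y^2-\frac{N-1}\rho\,y-\la_i+V_i .
\]
Suppose $y(\rho_0)>b:=\frac{N-1}{\rho_0}+\sqrt{\la_i}$. Then $y'\ge(y-b)^2$ for $\rho\ge\rho_0$, so $y$ blows up at a finite radius. This is impossible, and \eqref{ric} follows.

By \eqref{ric}, the integral in \eqref{tail} is at most $C(\rho^{-1}+\sqrt{\la_i})$ times
\[
\int_\rho^\infty(-u_i^2)'\,t^{N-1}\,dt
=\rho^{N-1}u_i(\rho)^2+(N-1)\int_\rho^\infty u_i^2\,t^{N-2}\,dt .
\]
By \eqref{rad} the right hand side is at most $C|u_i|_2^2/\rho$.
\end{proof}

For $r_1,r_2\ge2$ and $\la_1,\la_2>0$, the next lemma is due to Busca and Sirakov \cite{BS}. We include a moving plane proof because the nonlinearity is not Lipschitz continuous when $r_i<2$.

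\begin{lem}\label{lem:sym}
Let $\be>0$. Every solution of \eqref{sys} with $\la_1,\la_2>0$ is decreasing after a translation. Every radial solution is decreasing.
\end{lem}

\begin{proof}
Let $u^t$ be the reflection of $u$ in the plane $\{x_1=t\}$, and let $V_i^t$ be the reflection of $V_i$. Set $y_i=(u_i-u_i^t)^+$ on $\Sigma_t=\{x_1>t\}$, extended by $0$. We claim that on $\{y_i>0\}$
\begin{equation}\label{mp}
\pa_iF(u)-\pa_iF(u^t)\le\theta V_i^ty_i+h\,(y_1+y_2),
\end{equation}
with a constant $\theta<1$ and $h=C(|u|^{p_1-2}+|u|^{p_2-2}+|u|^{r-2})$. If $r_i\ge2$, this holds with $\theta=0$ by the mean value theorem. If $r_i<2$ and $j\ne i$, the concavity of $\tau\mapsto\tau^{r_i-1}$ gives
\[
u_i^{r_i-1}u_j^{r_j}-(u_i^t)^{r_i-1}(u_j^t)^{r_j}
\le(r_i-1)(u_i^t)^{r_i-2}(u_j^t)^{r_j}y_i+r_ju_i^{r_i-1}u_j^{r_j-1}y_j ,
\]
so \eqref{mp} holds with $\theta=r_i-1$. We test the equation for $u_i-u_i^t$ with $y_i$ and apply \eqref{form} to $V_i^t$. This yields
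\begin{equation}\label{mp2}
(1-\theta)\sum_i\big(|\nabla y_i|_2^2+\la_i|y_i|_2^2\big)\le2\int h\,(y_1^2+y_2^2).
\end{equation}

Assume $\la_1,\la_2>0$. The function $h$ is bounded and tends to $0$ at infinity. By \eqref{mp2} and Sobolev's inequality there are $R,\eta>0$ such that $y_1=y_2=0$ whenever $\{y_1+y_2>0\}\cap B_R$ has measure less than $\eta$. In particular this holds for $t\ge R$.

Let $t_0$ be the infimum of those $t$ for which $y_1=y_2=0$ at all positions $\ge t$. It is finite because $u$ is positive and decays. Since $\pa_iF$ is increasing in both variables, each $u_i^{t_0}-u_i$ is positive or identically zero in $\Sigma_{t_0}$, by the strong maximum principle. If both were positive, the measure criterion would apply for all $t$ near $t_0$, contradicting the definition of $t_0$. So one of them vanishes, and its equation forces the other to vanish. Thus $u$ is symmetric about $\{x_1=t_0\}$ and nonincreasing in $x_1$ on $\Sigma_{t_0}$. As the direction was arbitrary, the first assertion follows.

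Now let $u$ be radial. A component with $\la_i=0$ is superharmonic and hence nonincreasing, so $y_i=0$ for $t\ge0$. The measure criterion therefore remains valid for $t\ge0$. No component is symmetric about a plane $\{x_1=t\}$ with $t>0$. Hence $t_0\le0$, and $u$ is decreasing.
\end{proof}

Let $X=K\times K\times\R^2$, a closed convex subset of the Hilbert space $Y=H\times H\times\R^2$. We define $\Phi:X\to X$ by
\[
\Phi(u,t)=\Big(\big((-\De+e^{t_i})^{-1}\pa_iF(u)\big)_{i=1,2},\ \big(t_i+|u_i|_2^2-a_i\big)_{i=1,2}\Big).
\]
The set $X$ is invariant because the convolution of two nonnegative radial nonincreasing functions is again of this kind. By the compact embedding, $\Phi$ is completely continuous, jointly with the parameters $\mu_i$ and $\be$. Its fixed points are the decreasing solutions of \eqref{sys}, \eqref{mass} with $\la_i=e^{t_i}>0$.

We use the fixed point index in $X$; see \cite{Am}. The index in an open set $\Omega\subset X$ is constant along a path of parameters if the corresponding fixed points in $\overline\Omega$ form a compact subset of $\Omega$. The following lemma is an instance of Dancer's index formula \cite{Da}, and we give the short proof.

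\begin{lem}\label{lem:ind}
For $\be=0$, the unique fixed point $z_0$ of $\Phi$ has index $\pm1$ in $X$.
\end{lem}

\begin{proof}
Replacing $u_i^{p_i-1}$ by $(u_i^+)^{p_i-1}$ extends $\Phi$ to a completely continuous $C^1$ map on $Y$. Let $A=\Phi'(z_0)$. If $A(\phi,\tau)=(\phi,\tau)$, then
\[
\big(-\De+\la_i^0-(p_i-1)\mu_iU_i^{p_i-2}\big)\phi_i=-\tau_i\la_i^0U_i,\qquad \int U_i\phi_i=0 .
\]
Nondegeneracy gives $\phi_i=\tau_i\la_i^0\,\pa_\la U_i$. Since $\pa_\la|U_i|_2^2\ne0$ by \eqref{scalar}, we get $\tau_i=0$ and $\phi_i=0$. So $z_0$ has Leray--Schauder index $\pm1$ in $Y$.

If $\phi\in C_c^\infty$ is radial and constant near $0$, then $U_i+\eps\phi\in K$ for small $\eps>0$. Such $\phi$ are dense in $H$. Hence $\operatorname{dist}(z_0+\eps y,X)=o(\eps)$ as $\eps\downarrow0$, for every $y\in Y$.

Let $\pi:Y\to X$ be the metric projection. We claim that the maps $(1-\theta)\Phi+\theta\pi\Phi$, $0\le\theta\le1$, have no fixed points in a punctured neighbourhood of $z_0$. Otherwise there are fixed points $z_n=z_0+\eps_ny_n$ with $\eps_n\downarrow0$ and $\|y_n\|=1$, and we may assume $Ay_n\to y$. Both $\Phi(z_n)$ and $\pi\Phi(z_n)$ are then of the form $z_0+\eps_ny+o(\eps_n)$. It follows that $y_n\to y$ and $Ay=y\ne0$, a contradiction. Thus $z_0$ has index $\pm1$ for $\pi\Phi$. As $\pi\Phi$ takes values in $X$ and agrees with $\Phi$ on $X$, this is also the index of $\Phi$ in $X$.
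\end{proof}

\section{Sequences of solutions}\label{sec:seq}

In this section $r_1,r_2>0$ are arbitrary. We fix the exponents and the masses. We consider a sequence of decreasing solutions of \eqref{sys}, \eqref{mass} whose coefficients $\mu_1,\mu_2>0$ and $\be\ge0$ may vary in any way. The index of the sequence is suppressed, constants do not depend on it, and we pass to subsequences without comment.

By \eqref{poh} we have $\La:=\max\{\la_1,\la_2\}>0$. The function $v(x)=\La^{-N/4}u(\La^{-1/2}x)$ satisfies \eqref{mass}, and it solves \eqref{sys} with $\la_i,\mu_i,\be$ replaced by
\[
\ell_i=\la_i/\La,\qquad M_i=\mu_i\La^{\de(p_i)},\qquad B=\be\La^{\de(r)} .
\]
In this section $F$, $V_i$, $P$ and $Q$ refer to this rescaled system.

\begin{lem}\label{lem:alt}
Along a subsequence one of the following alternatives holds.
\begin{itemize}
\item[{\rm(I)}] $\ell_i$, $M_i$ and $B$ have finite limits, and $v\weakto\bar v$ in $H\times H$, where $\bar v$ has positive components and solves the limit system. If $N\le4$, the limits of $\ell_1,\ell_2$ are positive and $v\to\bar v$ strongly.
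\item[{\rm(II$_k$)}] (Here $k=1$ or $k=2$, and $j$ denotes the other index.) We have $\ell_k\to0$, $|\nabla v_k|_2\to0$, $\ell_j=1$ and $M_j\to\bar M_j\in(0,\infty)$. Moreover $v_j$ converges strongly in $H$ to the positive solution of $-\De w+w=\bar M_jw^{p_j-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $0\le\ell_i\le1$, it follows from \eqref{G} and \eqref{poh} that $\int(|\nabla v|^2+|v|^2+F)\le C$. So we may assume $v\weakto\bar v$ and $\ell_i\to\bar\ell_i$. By \eqref{rad} and \eqref{ric} the convergence is locally uniform in $\R^N\setminus\{0\}$, and each $\bar v_i$ is either zero or everywhere positive.

We first show that, with $A_\eps=\{\eps^2<|x|<\eps^{-2}\}$,
\begin{equation}\label{tight}
\int_{\R^N\setminus A_\eps}F\to0\qquad\text{as $\eps\to0$, uniformly along the sequence.}
\end{equation}
The function $e(\rho)=\rho^N(|v'|^2+|v|^2+F)$ satisfies $\int_0^\infty e(\rho)\,d\rho/\rho\le C$. Hence there are radii $\rho_1\in(\eps^2,\eps)$ and $\rho_2\in(\eps^{-1},\eps^{-2})$ at which $e\le C/|\log\eps|$. We have $P(\rho_1)\le Ce(\rho_1)$ because $v\cdot v'\le0$, and $|Q(\rho_2)|\le Ce(\rho_2)$ because $\rho_2\ge1$. Now \eqref{G}, \eqref{loc} and \eqref{tail} give
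\[
c\int_{B_{\rho_1}}F\le\int_{B_\eps}|v|^2+\frac C{|\log\eps|},\qquad
c\int_{|x|>\rho_2}F\le C\eps+\frac C{|\log\eps|}.
\]
The integral over $B_\eps$ is uniformly small by Sobolev's inequality. This proves \eqref{tight}.

\medskip\noindent{\it Case 1: $\bar v_k=0$ for some $k$.}\\
By \eqref{form} we have $\int_{A_\eps}V_k\le C_\eps$, while $v_k\to0$ uniformly on $A_\eps$. Together with \eqref{G} and \eqref{tight} this yields
\[
|\nabla v_k|_2^2+\ell_ka_k=\int V_kv_k^2\to0 .
\]
Thus $\ell_k\to0$, and eventually $\ell_j=1$. The same argument applied to $j$ now shows that $\bar v_j\ne0$. Since $\int F\le C$, we may assume $M_j\to\bar M_j<\infty$.

The last display also gives $Bv_1^{r_1}v_2^{r_2}\to0$ in $L^1$. As $v_j$ is bounded away from $0$ on each ball, the coupling term in the $j$-th equation tends to $0$ in $L^1_{loc}$. Hence $-\De\bar v_j+\bar v_j=\bar M_j\bar v_j^{p_j-1}$, which forces $\bar M_j>0$. Finally
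\[
|\nabla v_j|_2^2+|v_j|_2^2=\int V_jv_j^2\to\bar M_j|\bar v_j|_{p_j}^{p_j}=|\nabla\bar v_j|_2^2+|\bar v_j|_2^2 ,
\]
so the convergence is strong. This is (II$_k$).

\medskip\noindent{\it Case 2: $\bar v_1,\bar v_2>0$.}\\
The bound $\int F\le C$ shows that $M_1$, $M_2$ and $B$ are bounded, so we may assume that they converge. By the compact embedding, $V_iv_i^2$ converges in $L^1$. Since $v_i$ is bounded away from $0$ on balls, $V_iv_i$ converges in $L^1_{loc}$. Hence $\bar v$ solves the limit system, and
\[
|\nabla v_i|_2^2+\ell_i|v_i|_2^2\to|\nabla\bar v_i|_2^2+\bar\ell_i|\bar v_i|_2^2 .
\]
If $N\le4$, then $\bar\ell_i>0$ by Lemma~\ref{lem:basic}, and strong convergence follows. This is (I).
\end{proof}

We write $\La\sim1$ if $\La$ stays in a compact subset of $(0,\infty)$. Two consequences of Lemma~\ref{lem:alt} will be used repeatedly.
\begin{itemize}
\item If $N\le4$, (I) holds and $\La\sim1$, then $(u,\log\la_1,\log\la_2)$ converges in $X$ along a subsequence.
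\item If (II$_k$) holds and $\mu_j$ stays in a compact subset of $(0,\infty)$, then $\La\sim1$, because $\de(p_j)\ne0$. If $\mu_j$ is fixed, then $\la_j\to\la_j^0$ and $u_j\to U_j$ in $H$.
\end{itemize}

\begin{lem}\label{lem:van}
Suppose that {\rm(II$_k$)} holds, and write $p=p_k$, $M=M_k$, $s=r_k$, $\si=r_j$.
\begin{itemize}
\item[a)] If $s<2$ then $B\to0$. If $s=2$ then $B$ is bounded.
\item[b)] If $p<\bar p$, $\si>1$ and $\max\{s,\si\}\ge2$, then $M\to0$.
\item[c)] Let $p>\bar p$ and $s,\si>1$, and let $M$ be bounded. If $s\ge2$ or $r>\bar p$, then $N\le4$.
\item[d)] Let $p>\bar p$, and let $M$ and $B$ be bounded. If $\si>1$ or $r>\bar p$, then $s\le2$. If $\si>1$, $s=2$ and $N\ge3$, then $B$ does not tend to $0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $z=v_k$, $w=v_j$ and $\ell=\ell_k$. Then
\begin{equation}\label{zw}
\begin{aligned}
-\De z+\ell z&=Mz^{p-1}+sBw^\si z^{s-1},\\
-\De w+w&=M_jw^{p_j-1}+\si Bw^{\si-1}z^s .
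\end{aligned}
\end{equation}
We have $|z|_2^2=a_k$, whereas $z\to0$ in $L^2_{loc}$ and $z(1)\to0$.

\medskip
a) On the annulus $\{\frac12<|x|<1\}$ we have $w\ge c$, and $z(1)\le z\le Cz(1)$ by \eqref{ric}. Applying \eqref{form} with a fixed test function supported there gives $Bz(1)^{s-2}\le C$. This proves a). Since $z$ is nonincreasing, it also shows that
\begin{equation}\label{Bz}
Bz^s\le Cz^{\min\{s,2\}}\qquad\text{for }|x|\ge1 .
\end{equation}

Before going on we improve the decay of $w$:
\begin{equation}\label{wdec}
\text{if $\si>1$ and $\max\{s,\si\}\ge2$, then $w\le C|x|^{-N}$ for $|x|\ge1$.}
\end{equation}
By \eqref{rad} and \eqref{Bz}, outside a fixed large ball the right hand side of the equation for $w$ is at most $\frac12w$ if $\si\ge2$, and at most $\frac12w+Cz^2$ if $s\ge2$. In both cases $-\De w+\frac12w\le C|x|^{-N}$ there. Since $(-\De+\frac12)|x|^{-N}\ge\frac14|x|^{-N}$ for $|x|^2\ge8N$, the maximum principle gives \eqref{wdec}.

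\medskip
b) Suppose that $M\ge c>0$ along a subsequence. Inserting the first Dirichlet eigenfunction of the ball $B_\rho$ into \eqref{form} gives
\begin{equation}\label{point}
Mz(\rho)^{p-2}\le\ell+C\rho^{-2}.
\end{equation}
Fix $T\ge1$ and set $R=T\ell^{-1/2}$, with $R=\infty$ if $\ell=0$. On $B_R$ we obtain $z^2\le C_T|x|^{-4/(p-2)}$. This bound is integrable at infinity because $p<\bar p$. Therefore $\int_{B_R}z^2\to0$, and in particular $\ell>0$ eventually.

To treat the exterior region, consider
\[
E=\frac12z'^2-\frac\ell2z^2+\frac Mpz^p+Bw^\si z^s .
\]
It satisfies $E'=-\frac{N-1}\rho z'^2+B(w^\si)'z^s\le0$ and tends to $0$ at infinity, so $E\ge0$. For $\rho\ge R$, \eqref{point} gives $Mz^{p-2}\le(1+CT^{-2})\ell$. Since $p>2$, for large $T$ we deduce
\[
c\,\ell z^2\le z'^2+2Bw^\si z^s\qquad\text{for }\rho\ge R .
\]
By \eqref{rad}, \eqref{Bz} and \eqref{wdec} we have $Bw^\si z^s\le C|x|^{-2N}\le C|x|^{-N-2}$ for $|x|\ge1$. Integrating and using \eqref{tail}, we find
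\[
c\,\ell\int_{|x|>R}z^2\le C\Big(\frac1{R^2}+\frac{\sqrt\ell}R\Big)\le\frac{C\ell}T ,
\]
with constants independent of $T$. Thus $a_k\le C/T$, which is false for large $T$.

\medskip
c) Suppose $N\ge5$, and let $|x|\ge1$. By \eqref{rad} we have $Mz^{p-1}\le C|x|^{-N(p-1)/2}$. If $s\ge2$, the coupling term in the equation for $z$ is at most $Cw^\si z\le C|x|^{-N}$, by \eqref{Bz}. If $s<2$, then $r>\bar p$, and by a) this term is at most $C|x|^{-N(r-1)/2}$. All the decay exponents that occur exceed $\frac N2+2$. Hence $-\De z\le C|x|^{-m-2}$ for some $m\in(\frac N2,N-2)$.

Since $-\De|x|^{-m}=m(N-2-m)|x|^{-m-2}$, the maximum principle yields $z\le C|x|^{-m}$ for $|x|\ge1$. This bound is square integrable at infinity. So $|z|_2\to0$, a contradiction.

\medskip
d) We test the first equation of \eqref{zw} with $z$ and use the Gagliardo--Nirenberg inequality. As $p>\bar p$ and $|\nabla z|_2\to0$, we have $M|z|_p^p=o(|\nabla z|_2^2)$. Therefore
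\begin{equation}\label{small}
\frac12|\nabla z|_2^2\le sB\int w^\si z^s .
\end{equation}
Assume $s\ge2$. Put $\kappa=1$ if $\si>1$ and $\kappa=2$ otherwise. Then $w$ is bounded in $L^q$ for $\kappa<q<2^*$; for $\kappa=1$ this uses \eqref{wdec}.

If $s>2$, we argue as in \cite[Lemma 5.1]{BJ} and choose $\theta$ with
\[
\max\Big\{\frac\si{2^*},\ 1+\frac2N-\frac s2\Big\}<\theta<\min\Big\{\frac\si\kappa,\ 1-\frac s{2^*}\Big\}.
\]
This is possible because $r<2^*$, $s>2$, and either $\si>1$ or $r>\bar p$. Then
\[
\int w^\si z^s\le|w|_{\si/\theta}^\si\,|z|_{s/(1-\theta)}^s\le C|\nabla z|_2^{N(\frac s2-1+\theta)} .
\]
The last exponent exceeds $2$, which contradicts \eqref{small}.

If $s=2$, $\si>1$ and $N\ge3$, then $1<\si N/2<2^*$. Hence
\[
\int w^\si z^2\le|w|_{\si N/2}^\si\,|z|_{2^*}^2\le C|\nabla z|_2^2 ,
\]
and \eqref{small} gives $B\ge c>0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

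We state the nonexistence result in the form that is also needed in Section~\ref{sec:all}.

\begin{lem}\label{lem:large}
Suppose that $p_1,p_2,r$ are neither all smaller nor all larger than $\bar p$. If $N\le4$, suppose also that there is no $k$ with $p_k>\bar p$ and $r_k>2$. Then, for any $a_1,a_2,\mu_1,\mu_2>0$, the problem \eqref{sys}, \eqref{mass} has no radial solution for large $\be$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:sym} gives a sequence of decreasing solutions with $\be\to\infty$. We apply Lemma~\ref{lem:alt}.

In case (I), $B=\be\La^{\de(r)}$ is bounded. Hence $r\ne\bar p$ and $\La^{\de(r)}\to0$. By assumption some $\de(p_i)$ has the sign opposite to that of $\de(r)$. Then $M_i\to\infty$, contrary to (I).

In case (II$_k$) we have $\La\sim1$. So $B\to\infty$, while $M_k$ stays in a compact subset of $(0,\infty)$. Parts a), b) and c) of Lemma~\ref{lem:van} give in turn $r_k>2$, $p_k>\bar p$ and $N\le4$. This contradicts the hypothesis.
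\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
b) Nonexistence for large $\be$ is contained in Lemma~\ref{lem:large}. For small $\be$, the map $\Phi$ has no fixed point on the boundary of a fixed ball around $z_0$, by complete continuity. By Lemma~\ref{lem:ind} it has a fixed point inside this ball.

\medskip
a) Fix $\be_0>0$ and consider a sequence of fixed points of $\Phi$ with $\be\in[0,\be_0]$. If (II$_k$) holds, then $\La\sim1$. So $B$ is bounded and $M_k$ stays in a compact subset of $(0,\infty)$. Since $r_2>2$, this contradicts Lemma~\ref{lem:van}~b) if $k=1$ and Lemma~\ref{lem:van}~d) if $k=2$.

Thus (I) holds. As $M_1$ and $M_2$ are bounded and $\de(p_1)<0<\de(p_2)$, we have $\La\sim1$. Since $N\le4$, a subsequence converges in $X$. The set of fixed points with $\be\in[0,\be_0]$ is therefore compact. By Lemma~\ref{lem:ind}, the total index of $\Phi$ at $\be=\be_0$ is $\pm1$, and a solution exists.

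It remains to treat $0<r_1\le1$ with $r>\bar p$. The compactness argument just given covers this case, and only the definition of $\Phi$ has to be changed. We replace the first component of $\Phi(u,t)$ by the minimizer $y_*$ of
\[
\mathcal E(y)=\frac12\int\big(|\nabla y|^2+e^{t_1}y^2\big)-\int\big(\mu_1u_1^{p_1-1}y+\be y^{r_1}u_2^{r_2}\big)
\]
on $\{y\in H:y\ge0\}$. The functional $\mathcal E$ is continuous and coercive, and it is the sum of a positive definite quadratic form and a convex function. So $y_*$ exists, is unique, and satisfies $\mathcal E(y)-\mathcal E(y_*)\ge c\|y-y_*\|_H^2$. Schwarz symmetrization does not increase $\mathcal E$, hence $y_*\in K$.

If $u$ converges weakly and $t,\be$ converge, then the functionals converge uniformly on bounded sets, by the compact embedding. The minimizers then converge strongly. Thus the new map is completely continuous. For $\be=0$ it agrees with the old one, so Lemma~\ref{lem:ind} applies.

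At a fixed point we have $u_1=y_*\ne0$, and nonnegative variations give $-\De u_1+\la_1u_1\ge0$. Hence $u_1$ is positive, and it is bounded away from $0$ on balls. All radial variations in $C_c^\infty$ are therefore admissible, and they give the first equation of \eqref{sys}. So fixed points are again decreasing solutions, and the proof concludes as before.
\end{proof}

\section{Proof of Theorem~\ref{th:all}}\label{sec:all}

\begin{lem}\label{lem:iii}
If $N\le4$, $p_1,p_2>\bar p$ and $r_1,r_2>2$, then \eqref{sys}, \eqref{mass} has a decreasing solution for all data.
\end{lem}

\begin{proof}
Note that $r>4\ge\bar p$. Consider a sequence of fixed points with $\be\in[0,\be_0]$. Alternative (II$_k$) implies $\La\sim1$ and is excluded by Lemma~\ref{lem:van}~d). So (I) holds, and $\La$ is bounded above because $M_1$ is. If $\La\to0$, then $M_1,M_2,B\to0$, and $\bar v_i\in H$ is a positive solution of $-\De\bar v_i+\bar\ell_i\bar v_i=0$. This is impossible. Hence $\La\sim1$, the set of fixed points is compact, and Lemma~\ref{lem:ind} gives the result.
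\end{proof}

In case (iv) our estimates do not give compactness as $\be\to0$. We therefore compute the index for one well chosen pair $(\mu_1,\be)$.

\begin{lem}\label{lem:iv}
If $N\le4$, $r<\bar p<p_1,p_2$ and $r_2>2$, then \eqref{sys}, \eqref{mass} has a decreasing solution for all data.
\end{lem}

\begin{proof}
Note that $r_1<2$, since $r<\bar p\le4$. We fix $a_1,a_2,\mu_2$ and regard $(\mu_1,\be)$ as parameters.

\medskip\noindent{\it Step 1: the total index is defined and constant on $(0,\infty)^2$.}\\
Let $(\mu_1,\be)$ range over a compact subset of $(0,\infty)^2$. Alternative (II$_k$) implies $\La\sim1$. It is excluded by Lemma~\ref{lem:van}~a) for $k=1$ and by Lemma~\ref{lem:van}~d) for $k=2$. In case (I), the bounds on $M_2$ and $B$ give $\La\sim1$, because $\de(r)<0<\de(p_2)$. So the set of fixed points is compact.

\medskip\noindent{\it Step 2: there is $L>0$ such that, for all $\mu_1>0$ and $\be\ge0$, every decreasing solution with $\mu_1\la_1^{\de(p_1)}\le1/L$ satisfies $\la_1<L$ and $\be<L$.}\\
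Otherwise there is a sequence with $\mu_1\la_1^{\de(p_1)}\to0$ and $\la_1+\be\to\infty$. Alternative (II$_2$) is impossible, since there $M_1=\mu_1\la_1^{\de(p_1)}$ has a positive limit. In cases (I) and (II$_1$), $M_2$ is bounded, so $\La$ is bounded above. Then $\be\to\infty$ and $B\ge c\be\to\infty$. This contradicts (I) in the first case and Lemma~\ref{lem:van}~a) in the second.

\medskip\noindent{\it Step 3: the total index is $\pm1$.}\\
Choose $\mu_1$ so small that $\mu_1L^{\de(p_1)}\le1/L$ and $\la_1^0>L$. The latter is possible by \eqref{scalar}. By Step 2 there is no fixed point with $\la_1=L$ for any $\be\ge0$, and none with $\la_1\le L$ for $\be=L$.

The fixed points with $\la_1\ge L$ and $\be\in[0,L]$ form a compact set. Indeed, (II$_1$) would give $\La\sim1$ and $\la_1\to0$, and (II$_2$) is excluded by Lemma~\ref{lem:van}~d). In case (I) we have $L\le\La\le C$.

So the index in $\{\la_1>L\}$ is the same for $\be=L$ as for $\be=0$, where it equals $\pm1$. For $\be=L$ this is the total index. In view of Step 1 the lemma is proved.
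\end{proof}

\begin{lem}\label{lem:mu}
Let $p_1,p_2>\bar p$, and assume either $r>\bar p$ and $r_1\le2$, or $r=\bar p$ and $r_1<2$. Suppose in addition that one of the following holds:
\[
r_2>2;\qquad r_2=2\ \text{ and }\ N\ge3;\qquad N\ge5\ \text{ and }\ r>\bar p .
\]
Then for any $a_1,a_2,\mu_2>0$ there are $\mu_1,\be>0$ for which \eqref{sys}, \eqref{mass} has no radial solution.
\end{lem}

\begin{proof}
Suppose that radial, and hence decreasing, solutions exist for all $\mu_1,\be>0$. If $r_1<2$, fix any $\be>0$. If $r_1=2$, fix $\be$ so large that
\begin{equation}\label{res}
2\be\int U_2^{r_2}\phi^2>|\nabla\phi|_2^2\qquad\text{for some }\phi\in C_c^\infty(\R^N).
\end{equation}
Now let $\mu_1\to\infty$. In case (II$_1$) we would have $\La\sim1$, $\la_1\to0$ and $u_2\to U_2$. This contradicts Lemma~\ref{lem:van}~a) if $r_1<2$, and it contradicts \eqref{form} and \eqref{res} if $r_1=2$. So (I) or (II$_2$) holds. In both cases $M_1=\mu_1\La^{\de(p_1)}$ is bounded, and therefore $\La\to0$.

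If $r>\bar p$, it follows that $M_2\to0$ and $B\to0$. If $r=\bar p$, then $\be$ was arbitrary. A diagonal choice then gives a sequence with $\La\to0$ and $\be\to0$, so that again $M_2\to0$ and $B\to0$.

We apply Lemma~\ref{lem:alt} to this sequence. Alternative (I) is impossible, since $\bar v_2\in H$ would be a positive solution of $-\De\bar v_2+\bar\ell_2\bar v_2=0$. Alternative (II$_1$) is impossible since $M_2\to0$. Alternative (II$_2$) contradicts Lemma~\ref{lem:van}~d) under the first two additional hypotheses, and Lemma~\ref{lem:van}~c) under the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
\emph{Sufficiency.} In case (i), the infimum of $J$ under \eqref{mass} is attained for all data, by \cite{GJ1}. The Schwarz symmetrization of a minimizer is again a minimizer, and it is positive by the strong maximum principle. Case (ii) is Theorem~\ref{th:main}~a).

In case (iii) with $r_1,r_2<2$ we have $\bar p<r<4$, so $N\in\{3,4\}$. For these $N$, for $\bar p<p_1,p_2,r<2^*$ and $1<r_1,r_2<2$, a positive Schwarz symmetric solution exists for all data by \cite{JZZ}. Case (iii) with $r_1,r_2>2$ is Lemma~\ref{lem:iii}. Case (iv) is Lemma~\ref{lem:iv}, after exchanging the indices if necessary.

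\emph{Necessity.} Assume that none of (i)--(iv) holds. Lemma~\ref{lem:large} applies if $p_1<\bar p$, and also if $r<\bar p<p_1$. It applies as well if $r=\bar p<p_1$ and either $N\ge5$ or $r_1,r_2\le2$.

In all remaining cases $p_1,p_2>\bar p$. We relabel the components so that $r_1\le r_2$. Then one of the following occurs:
\begin{itemize}
\item $r=\bar p$ and $r_2>2$. Here $r_1<2$, because $\bar p\le4$.
\item $r>\bar p$ and $N\ge5$. Here $r_1<2$, because $2^*<4$.
\item $r>\bar p$ and $r_1\le2\le r_2$. If $r_2=2$, then $\bar p<4$ and so $N\ge3$.
\end{itemize}
In each of these cases Lemma~\ref{lem:mu} provides data for which there is no radial solution.
\end{proof}

\end{document}
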